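\documentclass[aps,nofootinbib,onecolumn]{revtex4}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Separating classical and quantum causal structures using Tsallis entropies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum common causes can produce correlations that classical ones cannot, but the difference may be lost when a distribution is replaced by its entropies. For Shannon entropies in the Bell causal structure it is lost completely. Vilasini and Colbeck asked whether Tsallis entropies do better. They derived Tsallis inequalities for the triangle causal structure, but found no quantum violation. Here we answer their question affirmatively for every order $q>1$. We give inequalities for the triangle and Bell causal structures that use no post-selection, hold for observed and unobserved variables of any size, and are violated using one pair of entangled qubits. We then show that, in any causal structure with two generations, the classical and quantum Tsallis entropy vectors differ whenever the classical and quantum distributions do. The same is true of R\'enyi entropies. The inequalities are non-linear, which for integer $q$ is unavoidable if they are to hold for all alphabets. For fixed alphabets we also give a linear inequality with a quantum violation. All proofs are analytic.
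\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A causal structure restricts the correlations between its observed variables, and Bell's theorem~\cite{Bell} shows that the restriction depends on whether the unobserved causes are classical or quantum. Such a classical-quantum gap occurs in many other causal structures, including the triangle~\cite{Fritz}, and those with at most six nodes have recently been classified~\cite{HLP,KPC}. Deciding whether a distribution has a classical explanation is hard, and it becomes harder as the alphabets grow. The entropy vector method~\cite{FritzChaves,CLG} avoids this growth by keeping only the joint entropies of the subsets of the observed variables.

The price is that the gap can disappear. Weilenmann and Colbeck~\cite{WC16} proved that the closures of the classical and quantum sets of Shannon entropy vectors coincide in the Bell causal structure. For the triangle several Shannon inequalities are known, but searches for quantum violations were unsuccessful~\cite{CLG,WC18}. Violations do occur if one post-selects on the values of the inputs, both for Shannon~\cite{BC} and for Tsallis entropies~\cite{Rastegin,Wajs} (see~\cite{VC20} for limitations). This uses more data than the entropy vector, and the triangle has no inputs to post-select on.

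Vilasini and Colbeck~\cite{VC19} therefore proposed using Tsallis entropy vectors without post-selection. They bounded the Tsallis conditional mutual information of conditionally independent variables, and deduced three families of linear inequalities for the triangle whose constants depend on the alphabet sizes. None of the quantum distributions they tried violated these. They left open whether Tsallis entropy vectors can detect a classical-quantum gap in the Bell causal structure, in the triangle, or anywhere else. We are not aware of a later example.

Here we show that they can, for every $q>1$ and with no assumption on the size of any variable. Our main result (Theorem~\ref{thm:main}) covers all causal structures with two generations, which is the class for which quantum models are defined in~\cite{VC19}. If such a structure has a classical-quantum gap at all, then it has a quantum distribution whose Tsallis entropy vector cannot even be approximated classically. The reason is that for $q>1$ the entropies of nearly deterministic variables are governed by the probabilities of their most likely values. A probabilistic inequality can then be rewritten entropically, provided that the errors are smaller than the violation.

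Sections~\ref{sec:causal} and~\ref{sec:tsallis} contain definitions and the basic estimates. In Section~\ref{sec:linear} we show that, for integer $q$, linear inequalities are uninformative unless they depend on the alphabets, and we give one for fixed alphabets that has a quantum violation. Sections~\ref{sec:triangle} and~\ref{sec:square} give alphabet-independent inequalities and their violations, first for the triangle and then for the Bell and square causal structures. Section~\ref{sec:general} reduces the general case to these, and Section~\ref{sec:discussion} discusses what remains open. In Appendix~\ref{app:quantum} we settle the two conjectures of~\cite{VC19} on quantum Tsallis entropies.

\section{Causal structures}\label{sec:causal}

A \emph{two-generation causal structure} $\cG$ is a finite directed graph whose nodes are divided into \emph{roots} and \emph{outputs}, with every arrow pointing from a root to an output. Outputs are observed, while roots may be observed or unobserved. Observed nodes carry random variables with finite alphabets of arbitrary size.

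In a \emph{classical} model the roots are independent random variables, and each output is a function of its parents and of private randomness. In a \emph{quantum} model the observed roots are again independent random variables, and each unobserved root independently prepares a state with one subsystem for each of its children. Each output is the result of a measurement on the subsystems it receives, chosen according to its observed parents. We call a distribution of the observed nodes classical or quantum if it has a model of that kind. The structure has a \emph{classical-quantum gap} if some quantum distribution is not classical.

The \emph{Bell} causal structure has observed roots $A$ and $B$, an unobserved root $\Lambda$, and arrows $A\to X\leftarrow\Lambda\to Y\leftarrow B$. The \emph{square} has outputs $A,X,Y,B$ and one unobserved root for each of the pairs $AX$, $XY$, $YB$ and $BA$. The \emph{triangle} has outputs $X,Y,Z$ and one unobserved root for each pair. Absorbing private randomness into the roots, its classical models are
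\begin{equation}\label{eq:trimodel}
X=X(\alpha,\gamma),\qquad Y=Y(\beta,\gamma),\qquad Z=Z(\alpha,\beta),
\end{equation}
with $\alpha,\beta,\gamma$ independent.

Most of our violations come from Hardy's correlations~\cite{Hardy}. Two parties share $(\ket{00}+\ket{01}+\ket{10})/\sqrt3$. Each measures in the basis $\ket0,\ket1$ on input $0$ and in the basis $\ket+,\ket-$ on input $1$, the first vector giving outcome $0$. Their outcomes $U,V$ have the following probabilities.
\begin{equation}\label{eq:hardy}
\begin{array}{c|cccc}
\text{inputs}&\ UV=00\ &\ 01\ &\ 10\ &\ 11\ \\\hline
00&1/3&1/3&1/3&0\\
01&2/3&0&1/6&1/6\\
10&2/3&1/6&0&1/6\\
11&3/4&1/12&1/12&1/12
\end{array}
\end{equation}
In the \emph{$\epsilon$-Hardy strategy} the source also sends both parties a classical flag. With probability $\epsilon$ it tells them to measure as above, and otherwise they set $U=V=0$.

\section{Tsallis entropies}\label{sec:tsallis}

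Throughout, $q>1$ is fixed and $r=\min\{1,q-1\}$. For a set $T$ of variables, the Tsallis entropy~\cite{Tsallis} is
\begin{equation}
S_q(T)=\frac{1-M(T)}{q-1},\qquad\text{where}\quad M(T)=\sum_tp_T(t)^q
\end{equation}
and $M(\emptyset)=1$. The \emph{entropy vector} of a distribution lists $S_q(T)$ for all non-empty sets $T$ of observed nodes. Formulae are shorter if we rescale by a constant, so we write
\begin{equation}
s(T)=\frac{q-1}{q}S_q(T),\qquad s(W|T)=s(WT)-s(T),\qquad i(V:W|T)=s(W|T)-s(W|VT).
\end{equation}
Up to this constant, these are the conditional entropy and mutual information used in~\cite{Furuichi,VC19}.

\begin{definition}
A causal structure has a \emph{Tsallis gap of order $q$} if it has a quantum distribution whose entropy vector is outside the closure of the set of entropy vectors of its classical distributions, taken over all alphabets.
\end{definition}

\subsection{Basic properties}

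\begin{enumerate}
\item\label{p:ssa} \textbf{Monotonicity and strong subadditivity~\cite{Furuichi}:} $0\leq i(V:W|T)\leq s(W|T)$, and $i$ is symmetric in $V$ and $W$.
\item\label{p:cont} \textbf{Uniform continuity:} $|M_p(T)-M_{p'}(T)|\leq q\|p-p'\|_1$ for every alphabet, since $x^q$ has slope at most $q$ on $[0,1]$.
\item\label{p:max} \textbf{Most likely value:} $M(T)^{1/(q-1)}\leq\max_tp_T(t)\leq M(T)^{1/q}$, since $p_{\max}^q\leq M(T)\leq p_{\max}^{q-1}$.
\item\label{p:spread} \textbf{Spreading:} Start from a distribution of bits, and let every node replace the value $1$ by a private uniform label from $\{1,\ldots,N\}$. Every non-zero value of $T$ then has probability at most $1/N$, so
\begin{equation}
0\leq M(T)-P(T=0)^q\leq N^{1-q},
\end{equation}
where $T=0$ means that all variables in $T$ are zero.
\end{enumerate}

We call the vector given by $M(T)=P(T=0)^q$ the \emph{spread limit} of the distribution of bits. Spreading is a local operation. Hence, if the spread limit of a quantum distribution strictly violates an inequality between continuous functions of the entropies, then so does a quantum distribution with finite alphabets. Distributions with one heavy value and a thinly spread remainder were used by Linden, Mosonyi and Winter~\cite{LMW} to study R\'enyi entropy vectors without causal constraints.

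\subsection{Entropies and rare events}

For a variable $W$ with a distinguished value $0$, let $\hat W$ be the indicator of $W\neq0$. Let $w_T$ be the random variable $p_T(T)^{q-1}$. We split the conditional entropy into non-negative terms,
\begin{equation}
s(W|T)=\sum_tD_{W|T}(t),\qquad D_{W|T}(t)=\frac1q\Big[p_T(t)^q-\sum_wp_{TW}(t,w)^q\Big],
\end{equation}
and note that
\begin{equation}\label{eq:holder}
|x^{q-1}-y^{q-1}|\leq q|x-y|^r\qquad\text{for }x,y\in[0,1].
\end{equation}

\begin{lemma}\label{lem:rare}
Let $\rho_t=P(T=t,W\neq0)$, where $T$ may be empty.
\begin{enumerate}
\item[(a)] If $P(T=0,W=0)\geq1-\delta$, then $(1-q\delta-\delta^{q-1})\rho_0\leq D_{W|T}(0)\leq\rho_0$.
\item[(b)] In all cases $\big|s(W|T)-\E[w_T\hat W]\big|\leq(q+1)P(W\neq0)^{1+r}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The convexity of $x^q$ and the bounds $0\leq\sum_{w\neq0}p_{TW}(t,w)^q\leq\rho_t^q$ give
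\[
\rho_t\big[p_{TW}(t,0)^{q-1}-\rho_t^{q-1}\big]\leq D_{W|T}(t)\leq\rho_t\,p_T(t)^{q-1}.
\]
Part (a) follows because $\rho_0\leq\delta$ and $(1-\delta)^{q-1}\geq1-q\delta$. For (b), the upper bounds sum to $\E[w_T\hat W]$. By~\eqref{eq:holder} each exceeds its lower bound by at most $(q+1)\rho_t^{1+r}$, and $\sum_t\rho_t=P(W\neq0)$.
\end{proof}

\section{Linear Tsallis entropic inequalities}\label{sec:linear}

Shannon inequalities for causal structures are both linear and independent of the alphabets. For integer $q\geq2$, an informative Tsallis inequality cannot have both features.

\begin{theorem}\label{thm:nogo}
Let $q\geq2$ be an integer. If an inequality $\sum_Tc_TS_q(T)\leq c$ holds for all mutually independent variables on all alphabets, then it holds for all distributions.
\end{theorem}
\begin{proof}
Draw $q$ independent samples from an arbitrary distribution, and let $K$ be the random set of variables on which all the samples agree. Then $M(T)=P(T\subseteq K)$. The vector $(M(T))_T$ is therefore a convex combination of the vectors that equal $1$ on the subsets of a fixed set $K$ and $0$ elsewhere. Each of these is a limit of vectors of independent variables: take those in $K$ constant and the others uniform on growing alphabets.
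\end{proof}

Independent variables are classical in every causal structure, so such an inequality cannot test any of them. In~\cite{VC19} linearity is kept and the constants depend on the alphabets. Before taking the other route, we show that inequalities of that type can have quantum violations. Take $q=2$, write $d_U$ for the size of the joint alphabet of $U$ (with $d_\emptyset=1$), and define the affine functions
\begin{equation}
\chi(T)=\sum_{U\subseteq T}(-1)^{|T\setminus U|}\,d_U\,[1-S_2(U)].
\end{equation}

\begin{theorem}\label{thm:linear}
In the Bell causal structure with $d_A=d_B=3$ and $d_X=d_Y=2$, every classical distribution satisfies
\begin{equation}\label{eq:linear}
\chi(ABXY)-88\big[\chi(A)+\chi(B)+\chi(AB)+\chi(XY)+\chi(AXY)+\chi(BXY)\big]\leq\frac{22}{45}.
\end{equation}
There is a quantum distribution for which the left-hand side is $1/2$.
\end{theorem}
\begin{proof}
Label the outputs by $\pm1$ and expand $36\,p_{ABXY}=\sum_T\varphi_T$, where $\varphi_T$ depends only on the variables in $T$ and sums to zero over each of them~\cite{ES}. The terms are orthogonal for the uniform measure, and $d_UM(U)$ is the sum of the mean squares of the $\varphi_T$ with $T\subseteq U$. By inclusion-exclusion, $\chi(T)$ is the mean square of $\varphi_T$.

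Let $E_{ab}$ be the expectation of the product $XY$ on inputs $a,b$. The coefficient of $xy$ in $36\,p_{ABXY}$ is the $3\times3$ matrix $F_{ab}=9p_{AB}(a,b)E_{ab}$. Let $G$ be its orthogonal projection onto the matrices whose rows and columns sum to zero. In the Frobenius norm,
\begin{align*}
\|G\|^2&=9\chi(ABXY),\\
\|F-G\|^2&=9[\chi(XY)+\chi(AXY)+\chi(BXY)],\\
\|F-E\|^2&\leq\textstyle\sum_{a,b}(9p_{AB}(a,b)-1)^2=9[\chi(A)+\chi(B)+\chi(AB)].
\end{align*}
Thus $\rho=\|G-E\|$ satisfies $\rho^2\leq18\Sigma$, where $\Sigma$ is the square bracket in~\eqref{eq:linear}.

Classically, $E$ is a convex combination of matrices $(x_ay_b)$ with $x,y\in\{\pm1\}^3$. Up to an overall sign, such a vector has at most one negative entry. Hence $\sum_{a,b}x_aG_{ab}y_b$ is either zero or $\pm4$ times an entry of $G$. These entries have modulus at most $1+\rho$, so
\[
\|G\|^2=\langle G,E\rangle+\langle G,G-E\rangle\leq4(1+\rho)+\rho\|G\|.
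\]
This forces $\|G\|\leq2(1+\rho)$. Using $2\rho\leq\frac1{10}+10\rho^2$ we obtain $\|G\|^2\leq\frac{22}5+44\rho^2\leq\frac{22}5+792\Sigma$, which is~\eqref{eq:linear}.

For the violation take uniform inputs and the three-setting arrangement of~\cite{Mermin}. The parties share $(\ket{00}+\ket{11})/\sqrt2$, and on input $a$ each measures $\cos(2\pi a/3)\sigma_z+\sin(2\pi a/3)\sigma_x$. Then $E$ has entries $1$ on the diagonal and $-1/2$ elsewhere. Hence $G=F=E$, $\Sigma=0$ and $\chi(ABXY)=1/2$.
\end{proof}

\section{An alphabet-independent inequality for the triangle causal structure}\label{sec:triangle}

We begin with an inequality for probabilities. For variables $X,Y,Z$, each with a distinguished value $0$, put
\[
m_X=\E\hat X,\quad m_Y=\E\hat Y,\quad m_Z=\E\hat Z,\quad m_{XY}=\E[\hat X\hat Y],\quad u=\E[\hat Z(1-\hat X\hat Y)],\quad m=\max\{m_X,m_Y\},
\]
and
\begin{equation}
\cB=2m_Xm_Ym_Z-m_Z^2-m_Xm_Ym_{XY}-um(1+2m).
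\end{equation}
The following proof uses two copies of one source, as in the inflation technique~\cite{WSF}.

\begin{lemma}\label{lem:bits}
Every classical distribution in the triangle has $\cB\leq0$.
\end{lemma}
\begin{proof}
In the model~\eqref{eq:trimodel}, let $\xi(\gamma)$, $\zeta(\gamma)$ and $u(\gamma)$ be the conditional expectations given $\gamma$ of $\hat X$, $\hat Y$ and $\hat Z(1-\hat X\hat Y)$. Put $t=\E[\hat X\hat Y\hat Z]=m_Z-u$. Fix $\gamma$, and average over $\alpha$, $\beta$ and an independent copy $\gamma'$ of the third source:
\[
\xi(\gamma)m_Y=\E[\hat X(\alpha,\gamma)\hat Y(\beta,\gamma')]
\geq\E[\hat Z\,\hat Y(\beta,\gamma')]-\E[\hat Z\,(1-\hat X(\alpha,\gamma))]\geq t-u(\gamma).
\]
In the same way $\zeta(\gamma)m_X\geq t-u(\gamma)$. So $\xi(\gamma)m_Y-t$ and $\zeta(\gamma)m_X-t$ both lie in $[-u(\gamma),m]$, and their product is at least $-u(\gamma)m$. Since $X$ and $Y$ are independent given $\gamma$, we have $\E[\xi\zeta]=m_{XY}$. Averaging the product over $\gamma$ therefore gives
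\[
m_Xm_Ym_{XY}-2tm_Xm_Y+t^2\geq-um.
\]
Now use $t=m_Z-u$, $t^2\leq m_Z^2$ and $m_Xm_Y\leq m^2$.
\end{proof}

To state the entropic version, define
\begin{equation}
\delta=1-M(XYZ)^{1/(q-1)},\qquad\theta=\max\{0,\,1-2q\delta-2\delta^{q-1}\},\qquad h=s(Z|X)+i(X:Z|Y),
\end{equation}
and
\begin{equation}\label{eq:T}
\begin{split}
\cT_q={}&\theta^3s(X)s(Y)\big[2s(Z)+(q-1)s(X)s(Y)\big]\\
&-s(Z)^2-s(X)s(Y)\,i(X:Y)-\max\{s(X),s(Y)\}\,h.
\end{split}
\end{equation}
This is a continuous function of the seven Tsallis entropies of $X,Y,Z$, and no alphabet size appears in it.

\begin{lemma}\label{lem:convert}
Let $p_{XYZ}$ be any distribution, labelled so that $(0,0,0)$ is a most likely value. Then $\cT_q\leq\theta^3\cB$.
\end{lemma}
\begin{proof}
If $\theta=0$ the claim follows from Property~\ref{p:ssa}. Assume that $\theta>0$. Then $\delta<1/2$ and $\theta=1-2\kappa$, where $\kappa=q\delta+\delta^{q-1}$. By Property~\ref{p:max}, $p(0,0,0)\geq1-\delta$. We claim that
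\begin{align}
\theta m_W&\leq s(W)\leq m_W\qquad(W=X,Y,Z),\label{eq:e1}\\
i(X:Y)&\geq\theta\,[m_{XY}+(q-1)m_Xm_Y],\label{eq:e2}\\
h&\geq\theta u.\label{eq:e3}
\end{align}
The first line is Lemma~\ref{lem:rare}(a) with $T$ empty.

For the second, separate the zero values in $q\,i(X:Y)=1-M(X)-M(Y)+M(XY)$ and drop the terms of $M(XY)$ with both $x,y\neq0$. This gives
\[
q\,i(X:Y)\geq\Phi-\sum_{x\neq0}\big[p_X(x)^q-p_{XY}(x,0)^q\big]-\sum_{y\neq0}\big[p_Y(y)^q-p_{XY}(0,y)^q\big],
\]
where
\begin{align}
\Phi&=1-(1-m_X)^q-(1-m_Y)^q+(1-m_X-m_Y+m_{XY})^q\nonumber\\
&=q(q-1)\int_0^{m_X}\!\!\int_0^{m_Y}(1-t-t')^{q-2}\,dt'\,dt+q\int_0^{m_{XY}}(1-m_X-m_Y+t)^{q-1}\,dt.\label{eq:Phi}
\end{align}
Both integrands are at least $(1-2\delta)^q\geq1-2q\delta$. Each of the two sums is at most $q\delta^{q-1}m_{XY}$, because non-zero values have probability at most $\delta$. This proves~\eqref{eq:e2}.

For the third, write $h=s(Z|X)+s(Z|Y)-s(Z|XY)$. Property~\ref{p:ssa}, applied to the distribution of $YZ$ given $X=x$, shows that $\sum_yD_{Z|XY}(x,y)\leq D_{Z|X}(x)$. Exchanging $X$ and $Y$ shows in particular that $D_{Z|XY}(0,y)\leq D_{Z|Y}(y)$. We use these for all $x\neq0$ and $y\neq0$, which leaves
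\[
h\geq D_{Z|X}(0)+D_{Z|Y}(0)-D_{Z|XY}(0,0).
\]
Let $u_0=P(X=Y=0,Z\neq0)\leq u$. Since $P(X=0,Z\neq0)+P(Y=0,Z\neq0)=u+u_0$, Lemma~\ref{lem:rare}(a) gives $h\geq(1-\kappa)(u+u_0)-u_0\geq\theta u$.

Finally, $\theta(1+2m)\leq(1-2\delta)(1+2\delta)\leq1$. Substituting~\eqref{eq:e1}--\eqref{eq:e3} into~\eqref{eq:T}, we find
\[
\theta^{-3}\cT_q\leq m_Xm_Y[2m_Z+(q-1)m_Xm_Y]-m_Z^2-m_Xm_Y[m_{XY}+(q-1)m_Xm_Y]-um(1+2m)=\cB.\qedhere
\]
\end{proof}

Entropies do not depend on labels, so the two lemmas together give our inequality.

\begin{theorem}\label{thm:triangle}
For every $q>1$, all classical distributions in the triangle satisfy $\cT_q\leq0$.
\end{theorem}

\subsection{A quantum violation}

We use a strategy of the form introduced by Don \emph{et al.}~\cite{Don} for the triangle with binary outputs. One party announces the product of two classical bits. A flag tells the other two either to announce those bits or to use them as measurement settings. We take the measurements from Hardy's paradox and let both the bits and the flag be rare.

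\begin{theorem}\label{thm:triviol}
For every $q>1$, some quantum distribution in the triangle has $\cT_q>0$.
\end{theorem}
\begin{proof}
Let $\alpha$ and $\beta$ be bits that equal $1$ with a small probability $\lambda$. The nodes $X$ and $Y$ run the $\epsilon$-Hardy strategy with inputs $\alpha,\beta$, and
\begin{equation}\label{eq:tristrategy}
X=\alpha\oplus U,\qquad Y=\beta\oplus V,\qquad Z=\alpha\beta.
\end{equation}
From~\eqref{eq:hardy},
\[
m_X=m_Y=\lambda+\epsilon\Big(\frac{1-\lambda}3-\frac\lambda6\Big),\qquad m_Z=\lambda^2,\qquad
m_{XY}=\lambda^2\Big(1-\frac\epsilon4\Big)+\frac{\epsilon\lambda(1-\lambda)}3,\qquad u=\frac{\epsilon\lambda^2}4.
\]
Take $\epsilon=\lambda/4$ and write $\sigma=13/12$. Up to factors $1+O(\lambda)$ we have $m_X=\sigma\lambda$, $m_{XY}=\sigma\lambda^2$ and $u=\lambda^3/16$. Hence
\begin{equation}\label{eq:Bvalue}
\lim_{\lambda\to0}\frac{\cB}{\lambda^4}=2\sigma^2-1-\sigma^3-\frac\sigma{16}=\frac7{864}.
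\end{equation}

Now pass to the spread limit. There $\delta=O(\lambda)$, so $\theta\to1$. Up to factors $1+O(\lambda)$ we have $s(W)=m_W$ for $W=X,Y,Z$, and by~\eqref{eq:Phi} also $i(X:Y)=\Phi/q=m_{XY}+(q-1)m_Xm_Y$. For $T=X$, $Y$ and $XY$,
\[
s(Z|T)=\frac{P(T=0)^q-P(T=0,Z=0)^q}q=P(T=0,Z\neq0)+O(\lambda u),
\]
so $h=u(1+O(\lambda))$. Every term of~\eqref{eq:T} is of order $\lambda^4$, and therefore $\cT_q=\cB+o(\lambda^4)$. This is positive for small $\lambda$. Fix such a $\lambda$ and take $N$ large in Property~\ref{p:spread}.
\end{proof}

\begin{remark}
The non-classicality of the binary distributions in~\cite{Don} is established by computer, and an analytic proof is asked for there. Lemma~\ref{lem:bits} and Equation~\eqref{eq:Bvalue} give one for the binary distributions~\eqref{eq:tristrategy}.
\end{remark}

\section{An alphabet-independent inequality for the Bell and square causal structures}\label{sec:square}

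We next consider the classical models
\begin{equation}\label{eq:sqmodel}
A=A(\alpha,\mu),\qquad X=X(\alpha,\gamma),\qquad Y=Y(\beta,\gamma),\qquad B=B(A,\beta,\mu),
\end{equation}
with $\alpha,\beta,\gamma,\mu$ independent. They include all classical models of the Bell and square causal structures. The extra dependence of $B$ on $A$ will be needed in Section~\ref{sec:general}. Define the entropic quantities
\begin{equation}
\tau=s(AX)+|M(B)-2^{-q}|,\qquad\eta=s(Y)+s(A|X)+s(X|A),\qquad k=s(Y|X)-2^{q-1}s(Y|BX).
\end{equation}

\begin{theorem}\label{thm:square}
For every $q>1$ there is a constant $C_q$ such that all models~\eqref{eq:sqmodel}, on all alphabets, satisfy
\begin{equation}\label{eq:square}
2\,i(A:Y|X)-s(A|X)\leq C_q\Big[i(X:Y|AB)+\tau\,s(A|X)+\tau|k|+\tau^{1+r}\eta+\eta^{1+r}\Big].
\end{equation}
\end{theorem}

The idea is to extract a nearly unbiased bit from $B$, to treat it as a measurement setting, and then to follow the reasoning behind the Clauser--Horne inequality~\cite{CH}.

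\begin{proof}
All implied constants depend only on $q$. The left-hand side of~\eqref{eq:square} is at most $s(A|X)$, so we may assume that $\tau$ is below any chosen positive constant. Let $(0,0)$ be a most likely value of $AX$, and let $0$ be a most likely value of $Y$. Property~\ref{p:max} and Lemma~\ref{lem:rare}(a) give
\[
P\big((A,X)\neq(0,0)\big)=O(\tau),\qquad P(Y\neq0)=O(\eta),\qquad\Delta:=P(\hat A\neq\hat X)=O(\eta).
\]

\emph{The setting.} Put $B_0=B(0,\beta,\mu)$ and $v(b)=\min\{1,[2p_{AB}(0,b)]^{q-1}\}$. Using fresh randomness, let $J$ be $0$ with probability $v(B_0)$ and $1$ otherwise. Since $2p_{AB}(0,b)\leq2M(B)^{1/q}=1+O(\tau)$, we have
\begin{equation}\label{eq:v}
v(b)=[2p_{AB}(0,b)]^{q-1}+O(\tau)
\end{equation}
uniformly in $b$. The functions $p_{AB}(0,\cdot)$, $p_{XB}(0,\cdot)$, $p_B$ and $p_{B_0}$ are within $O(\tau)$ of each other in the $1$-norm. Hence $P(J=0)=2^{q-1}M(B)+O(\tau)=\frac12+O(\tau)$.

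For $j=0,1$, let $\beta_j$ be independent of everything else and distributed as $\beta$ given $J=j$. Put $Y_j=\hat Y(\beta_j,\gamma)$, and let $\mu'$ be an independent copy of $\mu$. For any bounded function $\phi$,
\begin{align}
\E[\phi(\alpha,\gamma,\mu)\hat Y]&=\textstyle\sum_jP(J=j)\,\E[\phi(\alpha,\gamma,\mu)Y_j],\label{eq:F1}\\
\E[\phi(\alpha,\gamma,\mu')\hat Y1_{J=j}]&=P(J=j)\,\E[\phi(\alpha,\gamma,\mu)Y_j].\label{eq:F2}
\end{align}
The first identity holds because $\beta$ is independent of $(\alpha,\gamma,\mu)$, and the second because $(\beta,J)$ is independent of $(\alpha,\gamma,\mu')$. In particular $\E Y_j=O(\eta)$. We will bound the left-hand side of~\eqref{eq:square} in terms of
\[
R_0=P(A=0,X\neq0,Y_0=1)\qquad\text{and}\qquad R_1=P(X=0,Y_1=1).
\]

\emph{Reduction to $R_0$ and $R_1$.} Let $g=w_X-w_{AX}\in[0,1]$ and $W=\max\{Y_0,Y_1\}$. By Lemma~\ref{lem:rare}(b) and Property~\ref{p:ssa},
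\[
i(A:Y|X)=\E[g\hat Y]+O(\eta^{1+r}),\qquad\E[gW]=i(A:W|X)+O(\eta^{1+r})\leq s(A|X)+O(\eta^{1+r}).
\]
Since $Y_0+Y_1=W+Y_0Y_1$, Equation~\eqref{eq:F1} gives
\begin{equation}\label{eq:s1}
2\,i(A:Y|X)\leq(1+O(\tau))\big(s(A|X)+\E[gY_0Y_1]\big)+O(\eta^{1+r}).
\end{equation}
We split $\E[gY_0Y_1]$ into three parts. On $A=X=0$ we have $g\leq q\Delta^r$ by~\eqref{eq:holder}, so this event contributes $O(\eta^{1+r})$. The event $A=0$, $X\neq0$ contributes at most $R_0$. Since $A$ is independent of $(Y_0,Y_1)$, the event $A\neq0$ contributes at most
\[
P(A\neq0,Y_0Y_1=1)=\frac{P(A\neq0)}{P(A=0)}\,P(A=0,Y_0Y_1=1)\leq O(\tau)(R_0+R_1).
\]
Therefore
\begin{equation}\label{eq:s2}
\E[gY_0Y_1]=O(R_0+\tau R_1+\eta^{1+r}).
\end{equation}

\emph{Bound on $R_0$.} Put $A'=A(\alpha,\mu')$. The pair $(A',X)$ has the same distribution as $(A,X)$, so
\[
P(A'=0,A\neq0)\leq P(A'=0,X\neq0)+P(X=0,A\neq0)=\Delta.
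\]
Moreover $(A,A')$ is independent of $Y$. By~\eqref{eq:F2},
\[
P(J=0)R_0=P(A'=0,X\neq0,Y\neq0,J=0)\leq\E[(1-\hat A)\hat X\hat Yv(B_0)]+\Delta\,P(Y\neq0).
\]
On the event $A=0$, $X\neq0$ we have $B_0=B$ and $w_{ABX}\leq\Delta^{q-1}$, so $v(B_0)\leq2^{q-1}(w_{AB}-w_{ABX}+\Delta^r)$. The difference $w_{AB}-w_{ABX}$ is non-negative everywhere. By Lemma~\ref{lem:rare}(b), $\E[\hat Y(w_{AB}-w_{ABX})]=i(X:Y|AB)+O(\eta^{1+r})$. Hence
\begin{equation}\label{eq:s3}
R_0=O\big(i(X:Y|AB)+\eta^{1+r}\big).
\end{equation}

\emph{Bound on $R_1$.} By~\eqref{eq:F2}, $P(J=1)R_1=\E[\hat Y(1-\hat X)(1-v(B_0))]$. Replacing $B_0$ by $B$ changes this by at most $P(A\neq0,Y\neq0)=P(A\neq0)P(Y\neq0)=O(\tau\eta)$. We also have, pointwise,
\[
(1-\hat X)(1-v(B))=w_X-2^{q-1}w_{BX}+O(\tau^r).
\]
For $X=0$ this follows from~\eqref{eq:holder} and~\eqref{eq:v}. For $X\neq0$ it holds because $w_{BX}\leq w_X=O(\tau^r)$. Lemma~\ref{lem:rare}(b) now gives
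\begin{equation}\label{eq:s4}
R_1=O(|k|+\tau^r\eta+\eta^{1+r}).
\end{equation}
Substituting~\eqref{eq:s2}--\eqref{eq:s4} into~\eqref{eq:s1} proves the theorem.
\end{proof}

\subsection{A quantum violation}

\begin{theorem}\label{thm:sqviol}
For every $q>1$ and every value of $C_q$, some quantum distribution in the Bell causal structure violates~\eqref{eq:square}.
\end{theorem}
\begin{proof}
Let $A$ be a bit that equals $1$ with a small probability $\lambda$, and let $B$ be a uniform bit. Run the $\epsilon$-Hardy strategy on inputs $A,B$, and set $X=A\oplus U$ and $Y=V$. In the spread limit,
\[
s(W|T)=P(T=0)^{q-1}P(T=0,W=1)+O(\epsilon^2)
\]
whenever $P(T=0)\geq1/4$ and $P(T=0,W=1)\leq\epsilon$, where probabilities refer to the bits. Up to $O(\epsilon)$, the probability $P(T=0)$ is $1-\lambda$ for $T=X,AX$ and $(1-\lambda)/2$ for $T=BX,AB,ABX$. Put $c=(1-\lambda)^{q-1}$. From~\eqref{eq:hardy} we obtain, up to errors $O(\epsilon^2)$ that are uniform in small $\lambda$,
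\begin{align*}
s(A|X)&=c\,P(A=1,X=0)=c\,\epsilon\lambda/6,\\
i(A:Y|X)&=c\,P(A=1,X=0,Y=1)=c\,\epsilon\lambda/8,\\
k&=c\,P(B=1,X=0,Y=1)=c\,\epsilon\lambda/24,\\
i(X:Y|AB)&=2^{1-q}c\,P(A=B=0,X=Y=1)=0.
\end{align*}
Take $\epsilon=\lambda^{2/r}\leq\lambda^2$. Then $\tau=O(\lambda)$ and $\eta=O(\epsilon)$. The left-hand side of~\eqref{eq:square} is $\epsilon\lambda(\frac1{12}+o(1))$, while the right-hand side is $O(\epsilon\lambda^{1+r})$. Choose $\lambda$ small, and then $N$ large in Property~\ref{p:spread}.
\end{proof}

Together with the Shannon result of~\cite{WC16}, this shows that among the orders $q\geq1$ the Bell causal structure has a Tsallis gap exactly when $q\neq1$.

\section{General causal structures with two generations}\label{sec:general}

Call two outputs \emph{linked} if they have a common unobserved parent. For an output $X$, let $\cN(X)$ consist of $X$, the outputs linked to $X$, and the observed parents of $X$.

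\begin{theorem}\label{thm:main}
For any two-generation causal structure $\cG$ and any $q>1$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\cG$ has a Tsallis gap of order $q$.
\item[(b)] $\cG$ has a classical-quantum gap.
\item[(c)] At least one of the following holds:
\begin{enumerate}
\item[(c1)] some set of three or more pairwise linked outputs has no unobserved parent common to all its members;
\item[(c2)] there are linked outputs $X$ and $Y$ such that neither of $\cN(X)$ and $\cN(Y)$ contains the other.
\end{enumerate}
\end{enumerate}
When they hold, the distribution in (a) can be produced with one entangled pair of qubits and classical randomness.
\end{theorem}
\begin{proof}
It is immediate that (a) implies (b).

\emph{(b) implies (c).} Suppose that (c1) and (c2) both fail. They still fail after deleting outputs. We show by induction on the number of outputs that, in any quantum model, the conditional distribution of the outputs given the observed roots has a classical model. This is clear for one output. If the graph of links is disconnected, the conditional distribution factorises over its components, which have no unobserved parents in common, and we apply the induction hypothesis to each.

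If the graph is connected, choose $X$ with $\cN(X)$ of maximal size. Every $Y$ linked to $X$ has $\cN(Y)\subseteq\cN(X)$. By connectedness, $X$ is linked to all other outputs, and every observed parent of an output is a parent of $X$. Take a classical model for the other outputs. The children of any unobserved root, together with $X$, are pairwise linked and so have a common unobserved parent. We move the variable carried by the root to that parent. Similarly, we move the private randomness of each other output to an unobserved parent that it shares with $X$. Now $X$ can compute all the other outputs and sample its own value from the required conditional distribution.

\emph{(c) implies (a).} In each case we choose a set $K$ of observed nodes and a quantum distribution in which all other observed nodes are constant. Suppose that its entropy vector is the limit of those of classical distributions $p^{(n)}$. The entropy of each observed root outside $K$ tends to zero. By Properties~\ref{p:cont} and~\ref{p:max}, fixing these roots at their most likely values does not change the limit. We may thus assume that they are constant in every $p^{(n)}$.

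Suppose that (c2) holds. Choose $A\in\cN(X)\setminus\cN(Y)$ and $B\in\cN(Y)\setminus\cN(X)$, and put $K=\{A,B,X,Y\}$. Exchanging the pairs $(A,X)$ and $(B,Y)$ if necessary, we may assume that $B$ is not a parent of $A$. The node $A$ is a parent of $X$ or is linked to it, and the same holds for $B$ and $Y$. So the distribution of Theorem~\ref{thm:sqviol} can be realised on $K$.

No unobserved root is a parent of both $A$ and $Y$, or of both $B$ and $X$. The children in $K$ of each unobserved root therefore lie within one of the pairs $AX$, $XY$, $YB$ and $BA$. Group these roots accordingly into $\alpha$, $\gamma$, $\beta$ and $\mu$. Add $A$ to $\alpha$ if it is a root, and $B$ to $\beta$ if it is a root. The only possible arrows within $K$ are $A\to X$, $B\to Y$ and $A\to B$. Hence each $p^{(n)}$ has the form~\eqref{eq:sqmodel} on $K$ and satisfies~\eqref{eq:square}. By continuity so does the limit, which is a contradiction.

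Suppose instead that (c1) holds, and let $K=\{X,Y,Z_1,\ldots,Z_l\}$ be a minimal set with that property. Then each of $K\setminus\{Y\}$, $K\setminus\{X\}$ and $\{X,Y\}$ has a common unobserved parent. Use these to distribute $\alpha$, $\beta$ and the flagged entangled pair in the strategy of Theorem~\ref{thm:triviol}, and send the label used to spread $Z$ along with $\alpha$. This realises that distribution with $Z_1=\cdots=Z_l=Z$. It has $\cT_q>0$, and hence $\theta>0$ and $\delta<1/2$.

Label the most likely value of $K$ under $p^{(n)}$ by $0$. Its probability is at least $1-\delta-o(1)$, so for large $n$ it restricts to the most likely value of $XYZ_1$. Both $s(Z_j|Z_1)$ and $s(Z_1|Z_j)$ tend to zero. Lemma~\ref{lem:rare}(a) therefore gives $P(\hat Z_j\neq\hat Z_1)\to0$ for every $j$.

Let $\gamma$ be the list of unobserved parents common to $X$ and $Y$. Each member of $\gamma$ fails to be a parent of some $Z_j$. Replacing that member by an independent copy leaves $Z_j$ unchanged, so it changes $\hat Z_1$ with probability at most $2P(\hat Z_j\neq\hat Z_1)$. Let $Z'$ be the value of $Z_1$ computed from an independent copy of all of $\gamma$. Replacing the members one at a time shows that $P(\hat Z'\neq\hat Z_1)\to0$.

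No source influences all three of $X$, $Y$ and $Z'$, so their distribution is classical in the triangle and has $\cB\leq0$ by Lemma~\ref{lem:bits}. Hence $\cB\leq o(1)$ for $X,Y,Z_1$. Lemma~\ref{lem:convert} gives $\cT_q\leq o(1)$, which contradicts $\cT_q>0$ in the limit.
\end{proof}

The R\'enyi entropy of order $q$ is $(1-q)^{-1}\ln M(T)$, so convergence of R\'enyi entropy vectors implies convergence of Tsallis entropy vectors. This gives the following.

\begin{corollary}
Let $q>1$. In every two-generation causal structure with a classical-quantum gap, some quantum R\'enyi entropy vector of order $q$ lies outside the closure of the classical ones.
\end{corollary}

\begin{remark}
For bipartite sources and no observed roots, condition (c) fails exactly when the links form a disjoint union of stars. Fritz~\cite{Fritz} identified these as the networks of that type in which all correlations are classical. The use of an observed copy of a variable to locate its source is also due to him, and is extended in~\cite{KPC}.
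\end{remark}

\section{Discussion}\label{sec:discussion}

We have shown that Tsallis entropy vectors of any single order $q>1$ reveal the classical-quantum gap of every two-generation causal structure that has one. The approach of~\cite{VC19} starts from linear constraints on all nodes and eliminates the unobserved ones, which proved computationally infeasible there. Our proofs never use entropies of unobserved nodes. The causal structure is exploited at the level of probabilities, and the result is then translated into entropies. This also bypasses the lack of submodularity that stood in the way of using R\'enyi entropies~\cite{WC16}.

The results have limits. Theorem~\ref{thm:main} says that some non-classical distributions are detected, and it makes no claim about the rest. The violations in Sections~\ref{sec:triangle} and~\ref{sec:square} survive sufficiently weak noise, by Property~\ref{p:cont}, but they rely on rare events and are far too small to be practical tests. The violation of~\eqref{eq:linear} does not rely on rare events, though it assumes the alphabet sizes.

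Several questions are not settled here. We do not know whether a linear Tsallis inequality for the triangle with fixed alphabets has a quantum violation. Our parameters degenerate as $q\to1$, so we obtain nothing about Shannon entropies in the triangle, and we have not treated $q<1$. It would also be interesting to extend Theorem~\ref{thm:main} to structures in which one output influences another, such as the instrumental causal structure.

\appendix

\section{Conditional independence and quantum Tsallis entropies}\label{app:quantum}

This appendix is independent of the main text. For finite-dimensional quantum systems put $M(T)=\Tr\rho_T^q$ and
\[
I_q(A:B|C)=\frac{M(ABC)+M(C)-M(AC)-M(BC)}{q-1},\qquad f(q,d,d')=\frac{(1-d^{1-q})(1-d'^{\,1-q})}{q-1}.
\]
Vilasini and Colbeck~\cite{VC19} proved that $I_q(A:B|C)\leq f(q,d_A,d_B)$ when $A$ and $B$ are independent given a classical $C$. The bound extends to a quantum $C$.

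\begin{theorem}\label{thm:markov}
If the von Neumann conditional mutual information $I(A:B|C)$ vanishes, then $|I_q(A:B|C)|\leq f(q,d_A,d_B)$ for all $q>1$.
\end{theorem}
\begin{proof}
By~\cite{HJPW}, there is a decomposition $\cH_C=\bigoplus_j\cH_{L_j}\otimes\cH_{R_j}$ in which $\rho_{ABC}=\bigoplus_jp_j\,\rho_{AL_j}\otimes\rho_{BR_j}$, for probabilities $p_j$ and states $\rho_{AL_j}$, $\rho_{BR_j}$. It follows that
\begin{equation}\label{eq:factor}
(q-1)I_q(A:B|C)=\sum_jp_j^q\,[M(L_j)-M(AL_j)]\,[M(R_j)-M(BR_j)].
\end{equation}
For any state $\rho_{AL}$, averaging over unitaries on $A$ produces the product of $\rho_L$ with a maximally mixed state. Since $\Tr\rho^q$ is convex, $M(AL)\geq d_A^{1-q}M(L)$. Applying this to $AE$, where $E$ purifies $AL$, gives $M(L)=M(AE)\geq d_A^{1-q}M(E)=d_A^{1-q}M(AL)$. As $M\leq1$, the two bounds imply $|M(L)-M(AL)|\leq1-d_A^{1-q}$. The same holds for $B$, and $\sum_jp_j^q\leq1$.
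\end{proof}

Now let a channel consist of a unitary from $C$ to $A'B'$ followed by channels from $A'$ to $A$ and from $B'$ to $B$, and consider its normalised Choi state on $ABC^*$. Conjecture~1 of~\cite{VC19} bounds $I_q(A:B|C^*)$ by $f(q,d_{A'},d_{B'})$, and Conjecture~2 bounds it by $f(q,d_A,d_B)$.

\begin{corollary}
Conjecture~2 of~\cite{VC19} holds for all $q>1$. Conjecture~1 fails for every $1<q<2$, and holds when $q\geq2$ and $d_{A'},d_{B'}\geq2$.
\end{corollary}
\begin{proof}
After a unitary on $C^*$, the Choi state is $\rho_{AL}\otimes\rho_{BR}$, with $L$ and $R$ maximally mixed of dimensions $d_{A'}$ and $d_{B'}$. Theorem~\ref{thm:markov} gives Conjecture~2, and~\eqref{eq:factor} has a single term.

If $q\geq2$ and $d_{A'}\geq2$, then $M(L)=d_{A'}^{1-q}\leq1/2$, so $|M(L)-M(AL)|\leq1-d_{A'}^{1-q}$. The same holds for $R$, which gives Conjecture~1 in this range.

For $q<2$, take $d_{A'}=d_{B'}=2$ and let both local channels discard their input and prepare a maximally mixed state of dimension $d$. As $d\to\infty$, the right-hand side of~\eqref{eq:factor} tends to $(2^{1-q})^2$, which exceeds $(1-2^{1-q})^2=(q-1)f(q,2,2)$.
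\end{proof}

The normalised Choi state of every complete quantum common cause in the sense of Allen \emph{et al.}\ has $I(A:B|C^*)=0$~\cite{Allen}. Theorem~\ref{thm:markov} therefore also covers this larger class, which was left open in~\cite{VC19}.

\end{document}
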